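# Universally Optimal Multi-Node Repair with Sub-Packetization $2^{\Theta(n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** An MDS array code has universal optimal repair if every set of failed nodes can be rebuilt from every sufficiently large set of helpers with the bandwidth given by the cut-set bound. Ye and Barg constructed such codes for every length $n$ and redundancy $r$, with sub-packetization $\mathrm{lcm}(1,\dots,r)^n=2^{\Theta(nr)}$. Known lower bounds give only $2^{\Omega(n)}$. In this work, we show that the optimal sub-packetization of linear codes is $2^{\Theta(n)}$, uniformly in $r\ge2$ and over every finite field. First, adapting a method of Zorgui and Wang, we treat the symbols of all unavailable nodes as unknowns of one square linear system, and we reduce the design of the code to a matching problem. Second, we solve this problem for all failure patterns at once with fewer than $2^{20n}$ symbols per node. The helpers send stored symbols without computing, the repair tolerates erroneous helpers, and the code can be found deterministically in time polynomial in its sub-packetization. Finally, when the number of helpers is bounded from below, we determine the logarithm of the optimal sub-packetization up to a logarithmic factor.

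## I. Introduction

A storage system that spreads a file over $n$ nodes must keep replacing the nodes that it loses. With an $(n,k)$ maximum distance separable (MDS) code, any $k$ nodes determine the file, so a lost node can always be rebuilt by downloading all of it. Regenerating codes [1] reduce this traffic by splitting the content of each node into $\alpha$ symbols and downloading a few symbols from many nodes. The number $\alpha$ is called the sub-packetization. Suppose that $e$ nodes fail and that a repair center downloads $\beta$ symbols from each of $d$ helpers. Then the cut-set bound [1], [2] states that

$$\beta\ \ge\ \frac{e\alpha}{d-k+e}.\tag{1}$$

Most codes meeting (1) are designed for one pair $(e,d)$. However, neither number is known when the data is encoded: failures accumulate, and some surviving nodes are busy or unreachable. Ye and Barg [4] showed that one code can meet (1) for all pairs simultaneously. With $r=n-k$, their codes have $\alpha=\mathrm{lcm}(1,\dots,r)^n$, which is $2^{\Theta(n^2)}$ at constant rate. On the other hand, the bound of Alrabiah and Guruswami [5], together with divisibility constraints, only forces $\alpha\ge2^{\Omega(n)}$.

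In this work, we close this gap up to the constant in the exponent.

### A. Related work

To our knowledge, the codes of [4] have the smallest sub-packetization among published constructions that cover all pairs $(e,d)$. Reed-Solomon codes with the same property were given in [6], with larger $\alpha$. Smaller values are known for subfamilies of pairs. For $e=1$ and several values of $d$, see [7] for low rates and [8] for high rates. Zhang [9] covered all pairs with $e\mid d-k$, using $\alpha\le\mathrm{lcm}(1,\dots,r)\,r^n$. Even for $e=1$ and all $d$, the exponents in [8] and [9] are not $O(n)$ when $r$ grows.

For one prescribed pair $(e,d)$, centralized constructions appear in [9], [10], and cooperative ones in [11], [12]. Lower bounds for optimal-access repair of several nodes are proved in [13]. Recent constructions for a single failure include [14], [15].

Our starting point is the method of Zorgui and Wang [3], who formalized an approach from [16]. They let the helpers serve all failed nodes together and regard the messages that failed nodes would have sent as unknowns. The resulting square system is shown to be nonsingular by exhibiting one monomial of its determinant, and the Combinatorial Nullstellensatz then handles all failure patterns at once. In [3], this is applied to product-matrix and interference alignment codes, of rate at most about $1/2$, with $d+e$ fixed. The minimum sub-packetization for all pairs is not studied there. We keep the method, but we design the code so that the required monomial exists for every pair.

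Parity-check matrices with a prescribed support and generic entries were used for single failures in [17], [18]. Indexing symbols by subsets of nodes is familiar from layered codes [19] and from the multilinear codes of [20]. The link between generic determinants and matchings is classical [21].

### B. Contributions of the paper

- We construct MDS codes that meet (1) for all $(e,d)$ with $\alpha<2^{20n}$, and in which helpers read only the symbols they send (Theorem 1). The matching lower bound $2^{(n-2)/7}$ follows from [5] and divisibility. Table I compares the constructions.
- We give a combinatorial condition under which a family of read sets is realized by an MDS code (Theorem 3). We verify it for all pairs by one explicit fractional matching (Lemma 4).
- When only $d\ge k+\sigma$ is required, with $\sigma\le r/2$, we show that the optimal $\log\alpha$ is of order $r+n/\sigma$, up to a logarithmic factor (Theorem 2).
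- We show that the same codes are optimal in the presence of erroneous helpers (Corollary 1).

**Table I.** Codes that meet (1) for many pairs. Here $\Lambda(r)=\mathrm{lcm}(1,\dots,r)$.

| Construction | Pairs $(e,d)$ | Sub-packetization | Optimal access |
|---|---|---|---|
| [4] | all | $\Lambda(r)^n$ | yes |
| [8] | $e=1$, all $d$ | $\Lambda(r)^{\lceil n/2\rceil}$ | yes |
| [9] | $e\mid d-k$ | at most $\Lambda(r)\,r^n$ | not claimed |
| Theorem 1 | all | less than $2^{20n}$ | yes |

### C. Organization of the paper

Section II gives the model, states the main theorems and proves their lower bounds. Section III reduces code design to matchings, and Section IV contains the construction. Section V treats erroneous helpers, and Section VI concludes. Two counting arguments are deferred to the Appendix.

**Notation.** We write $[m]=\{1,\dots,m\}$ and $\Lambda(m)=\mathrm{lcm}(1,\dots,m)$. The letter $e$ always denotes the number of failures, and the exponential function is written $\exp$.

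## II. Sub-packetization of universal repair

### A. System model

Throughout, $k\ge1$, $r\ge2$ and $n=k+r$. An $(n,k,\alpha)$ *MDS code* over $\mathbb F_q$ is a subspace of $(\mathbb F_q^\alpha)^n$ of dimension $k\alpha$ in which any $k$ of the node contents $\mathbf c_1,\dots,\mathbf c_n$ determine the codeword.

A pair $(e,d)$ is *admissible* if $e\ge1$ and $k\le d\le n-e$. We write $\delta=d-k$, so that admissibility means $e\ge1$, $\delta\ge0$ and $e+\delta\le r$. For an admissible pair, we consider two properties.

- **Optimal repair:** the number $\beta=e\alpha/(e+\delta)$ is an integer, and for all disjoint $E,D\subseteq[n]$ with $|E|=e$ and $|D|=d$, the contents of the nodes in $E$ are determined by $\beta$ linear functions of the content of each node in $D$.
- **Optimal access:** in addition, these functions can be taken to be $\beta$ of the stored symbols.

A property is *universal* if it holds for all admissible pairs.

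### B. Main results

**Theorem 1.**

1. Over every field $\mathbb F_q$ with $q>3^n$, there is an $(n,k,\alpha)$ MDS code with universal optimal access and $\alpha<2^{20n}$. Over every finite field, there is one with $\alpha<2^{21n}$.
2. Every $(n,k,\alpha)$ MDS code with universal optimal repair has $\alpha\ge2^{(n-2)/7}$.

**Theorem 2.** Let $\sigma$ be an integer with $1\le\sigma\le r/2$, and let $y=r+n/\sigma$.

1. If $q>3^n$, there is an $(n,k,\alpha)$ MDS code over $\mathbb F_q$ with optimal access for all admissible pairs with $d\ge k+\sigma$, and $\alpha\le(6n/y)^{22y}$.
2. Every $(n,k,\alpha)$ MDS code with optimal repair for these pairs has $\alpha\ge2^{y/11}$.

### C. Lower bounds

We use Hanson's inequality $\Lambda(m)<3^m$ [22] and the following standard facts, proved in Appendix A.

**Lemma 1.** Let $1\le j\le m$, and let $L=\mathrm{lcm}(m-j+1,\dots,m)$. Then $j\binom mj$ divides $L$, and $L$ divides $\binom mj\Lambda(j)$. Moreover, $\Lambda(m)\ge2^{m-1}$.

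We also use the theorem of Alrabiah and Guruswami [5]: if a $(k+s,k,\alpha)$ MDS code with $s\ge2$ has optimal repair for the pair $(1,k+s-1)$, then

$$\alpha\ \ge\ \exp\!\left(\frac{(k-1)(s-1)}{2s^2}\right).\tag{2}$$

**Lemma 2.** Let $1\le\sigma\le r/2$. If an MDS code has optimal repair for all admissible pairs $(1,d)$ with $d\ge k+\sigma$, then

$$\log_2\alpha\ \ge\ \max\Big\{r-1,\ \frac{k-1}{6\sigma}\Big\}.$$

*Proof.* Every integer in $(r/2,r]$ equals $d-k+1$ for one of these pairs, and therefore divides $\alpha$. Every integer in $[r]$ has a multiple in $(r/2,r]$. Hence $\Lambda(r)$ divides $\alpha$, and $\alpha\ge2^{r-1}$.

Next, puncture the code to $k+\sigma+1$ nodes and apply (2) with $s=\sigma+1\le2\sigma$. We obtain $\ln\alpha\ge(k-1)/(8\sigma)$, and $8\ln2<6$. ∎

For $\sigma=1$, the lemma gives $n-2=(r-1)+(k-1)\le7\log_2\alpha$. In general,

$$y\le2r+1+\frac{k-1}{\sigma}\le5(r-1)+\frac{k-1}{\sigma}\le11\log_2\alpha .$$

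This proves the second parts of Theorems 1 and 2.

## III. Read set framework

In this section, we first prescribe which symbols the helpers read, and then build a code around this choice.

Index the symbols of each node by a set $\Omega$ of $\alpha$ *layers*, so that $\mathbf c_v=(c_v(z))_{z\in\Omega}$. Let $\mathcal P$ be a set of pairs $(e,\delta)$ with $e,\delta\ge1$ and $e+\delta\le r$. A *read family* assigns to each $(e,\delta)\in\mathcal P$ and each $E\subseteq[n]$ of size $e$ a *read set*

$$T(E,\delta)\subseteq\Omega,\qquad |T(E,\delta)|=\frac{e\alpha}{e+\delta}.$$

For a node $v$ and layers $z,z'$, we write $z\to_v z'$ if

$$z\in T(E,\delta)\ \Longrightarrow\ z'\in T(E,\delta)\qquad\text{for every read set with }v\notin E.\tag{3}$$

Note that $z\to_v z$ always holds.

A read set $T(E,\delta)$ is *balanced* if there is a map $\varphi:E\times\Omega\to T(E,\delta)$ such that

- $\varphi(i,z')\to_i z'$ for all $(i,z')\in E\times\Omega$, and
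- every layer of $T(E,\delta)$ has exactly $e+\delta$ preimages.

**Theorem 3.** Suppose that all sets of a read family are balanced and that $q>3^n$. Then there is an $(n,k,\alpha)$ MDS code over $\mathbb F_q$ with the following property. For every read set $T(E,\delta)$ and every $D\subseteq[n]\setminus E$ of size $k+\delta$, the symbols $c_v(z)$ with $v\in D$ and $z\in T(E,\delta)$ determine $(\mathbf c_i)_{i\in E}$.

*Proof.* Add to the family the sets $T(E,0)=\Omega$ for $|E|=r$. This does not change (3), and these sets are balanced by $\varphi(i,z')=z'$. Define the code by the $r\alpha$ parity checks

$$\sum_{v=1}^n\ \sum_{z':\,z\to_v z'}x_{t,z,v,z'}\,c_v(z')=0,\qquad t\in[r],\ z\in\Omega,\tag{4}$$

where, for now, the coefficients are distinct indeterminates.

Fix $T=T(E,\delta)$ and a helper set $D$. Let $I=[n]\setminus(E\cup D)$ be the set of idle nodes, so that $|I|=r-e-\delta$. Consider the $r|T|$ checks with $z\in T$. By (3), a node outside $E$ contributes to them only symbols from layers in $T$. For the helpers, these symbols are downloaded. We treat all remaining symbols as unknowns, namely those indexed by $E\times\Omega$ and by $I\times T$. Their number is

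$$e\alpha+(r-e-\delta)|T|=r|T|.$$

We therefore have a square system, with a matrix $A_{E,D}$ whose nonzero entries are distinct indeterminates.

We now exhibit a monomial of $\det A_{E,D}$. For each $z\in T$, match the $e+\delta$ columns in $\varphi^{-1}(z)$ to the rows $(1,z),\dots,(e+\delta,z)$. Match the $r-e-\delta$ columns $(v,z)$, $v\in I$, to the remaining rows $(t,z)$. This is a perfect matching of rows and columns that uses only nonzero entries. Since the indeterminates are distinct, the corresponding term of the Leibniz expansion cannot cancel. Thus $\det A_{E,D}$ is a nonzero polynomial, of degree at most one in each variable.

There are at most $3^n$ pairs $(E,D)$. The product of their determinants is nonzero and has degree less than $q$ in each variable. By [23, Lemma 2.1], it is nonzero at some assignment in $\mathbb F_q$. For this assignment, all the systems are uniquely solvable. The cases $|E|=r$, $\delta=0$ show that (4) has full rank and defines an MDS code. The other cases give the repair property. ∎

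**Remark 1.** The assignment can be found deterministically, in the manner of simultaneous matrix completion [24]. For each $(E,D)$, start from the 0/1 assignment given by its matching, for which $A_{E,D}$ is nonsingular. Then fix the variables one at a time. With the other variables at their current values, each determinant excludes at most one value of the next variable, so some value suits all pairs. If $\alpha=2^{O(n)}$, finding the matchings and the assignment takes $2^{O(n)}$ operations. For the codes of Theorem 1, this is polynomial in $\alpha$.

## IV. Code construction

Fix an integer $\sigma$ with $1\le\sigma\le r/2$, and let

$$\mathcal P=\{(e,\delta):\ e\ge1,\ \delta\ge\sigma,\ e+\delta\le r\}.$$

Pairs with $\delta=0$ need no attention, since they are served by reading $k$ entire nodes.

The idea is to associate a layer with an ordering of the nodes, and to read the layer when some failed node comes early in the ordering. There are too many orderings to use them all. However, only the position of each node relative to certain cuts matters, and most positions lie before only a few cuts. One further coordinate adjusts the size of each read set to its exact value.

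### A. Cuts

We use $2n$ *labels*. Labels $1,\dots,n$ are the nodes, and the others are dummies. An *ordering* is a bijection $\rho$ from the labels to the *positions* $1,\dots,2n$.

Fix $(e,\delta)\in\mathcal P$, and note that $e\le n-2$. For $0\le p\le n+1$, the fraction of orderings in which $e$ given labels avoid the first $p$ positions is

$$s_p=\frac{\binom{2n-p}{e}}{\binom{2n}{e}}\ \le\ \Big(1-\frac p{2n}\Big)^e.\tag{5}$$

This sequence is decreasing, and

$$s_1=1-\frac e{2n}\ge\frac{\delta}{e+\delta},\qquad s_{n+1}<2^{-e}\le\frac1{e+1}\le\frac\delta{e+\delta}.$$

Let the *cut* $a=a(e,\delta)$ be the largest $p$ with $s_p\ge\delta/(e+\delta)$. Then $1\le a\le n$. Define the rational number $w=w(e,\delta)$ by

$$s_a\Big(1-\frac{ew}{n}\Big)=\frac\delta{e+\delta}.\tag{6}$$

Clearly $w\ge0$. Moreover,

$$1-\frac{ew}n>\frac{s_{a+1}}{s_a}=1-\frac e{2n-a}\ge1-\frac en,$$

so $w<1$. Let $N$ be the least positive integer such that $w(e,\delta)N$ is an integer for all $(e,\delta)\in\mathcal P$.

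### B. Layers and read sets

Let $\mathcal A$ be the set of all cuts. The *rank* of position $p$ is

$$g(p)=1+|\{a\in\mathcal A:\ a\ge p\}|.$$

The function $g$ is non-increasing. For a cut $a$, we have $p\le a$ if and only if $g(p)\ge g(a)$.

The *profile* of an ordering $\rho$ is the function $u=g\circ\rho$, which assigns a rank to each label. Let $\mathcal U$ be the set of profiles. Every profile arises from the same number of orderings. The set of layers is

$$\Omega=\mathcal U\times[n]\times[N],\qquad\alpha=nN|\mathcal U|.$$

In a layer $z=(u,o,\theta)$, we call node $o$ the *owner*. Node $i$ is *$(e,\delta)$-active* in $z$ if

$$u(i)\ge g\big(a(e,\delta)\big),\qquad\text{or}\qquad i=o\ \text{ and }\ \theta\le w(e,\delta)N.$$

For $|E|=e$, we define

$$T(E,\delta)=\{z\in\Omega:\ \text{some node of }E\text{ is }(e,\delta)\text{-active in }z\}.$$

**Example 1.** Let $n=6$, $k=3$ and $\sigma=1$. The pairs $(e,\delta)=(1,1),(1,2),(2,1)$ give $(a,w)=(6,0),(4,0),(4,9/14)$, respectively, so $N=14$. Positions 1 to 4 have rank 3, positions 5 and 6 have rank 2, and the rest have rank 1.

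To repair one node from four helpers, we read the layers in which it has rank at least 2. With five helpers, we read those in which it has rank 3. To repair two nodes from four helpers, we read the layers in which one of them has rank 3, or is the owner with $\theta\le9$. The fractions read are $1/2$, $1/3$ and $2/3$, as required by (1).

The next lemma provides the relations $z\to_v z'$ that we need.

**Lemma 3.** Let $z=(u,o,\theta)$ and $z'=(u',o',\theta')$. Suppose that $u'(i)\ge u(i)$ for all nodes $i\ne v$, and that either $o=v$ or $(o',\theta')=(o,\theta)$. Then $z\to_v z'$.

*Proof.* For each $(e,\delta)$, every node other than $v$ that is active in $z$ is also active in $z'$. This implies (3). ∎

### C. Solving the matching problem

**Lemma 4.** For every $(e,\delta)\in\mathcal P$ and every set $E$ of $e$ nodes, $T(E,\delta)$ has size $e\alpha/(e+\delta)$ and is balanced.

*Proof.* Write $T=T(E,\delta)$. We work in the set $X$ of triples $(\rho,o,\theta)$, where $\rho$ is an ordering, $o\in[n]$ and $\theta\in[N]$. Replacing $\rho$ by its profile maps $X$ onto $\Omega$, and all fibers have the same size. For triples, the notation $z\to_i z'$ refers to their images.

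*Step 1: a chain of sets.* For $0\le p\le a$, let $X_p$ consist of the triples in which no node of $E$ occupies one of the first $p$ positions. If $w=0$, put $m=a$. Otherwise, put $m=a+1$, and obtain $X_{a+1}$ from $X_a$ by deleting the triples with $o\in E$ and $\theta\le wN$. Then

$$X=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_m,$$

and $X\setminus X_m$ is the preimage of $T$. Let $\mu_p=|X_p|/|X|$. By (5) and (6), $\mu_m=\delta/(e+\delta)$. This gives the size of $T$.

*Step 2: biregular graphs.* For $p\in[m]$, let $\Delta_p=X_{p-1}\setminus X_p$. We construct a bipartite graph $G_p$ between $E\times X_p$ and $\Delta_p$ with two properties. The degrees on each side are constant and positive, and $z\to_i z'$ whenever $(i,z')$ is joined to $z$.

- Suppose $p\le a$. Join $(i,z')$ to the triple $z$ obtained from $z'$ by exchanging $i$ with the label in position $p$. Then $z\in\Delta_p$, and every $(i,z')$ has degree one. Conversely, in any $z\in\Delta_p$, position $p$ holds a node $i\in E$. The neighbors of $z$ arise by exchanging $i$ with a later label outside $E$, so $z$ has degree $2n-p-e+1$. In passing from $z$ to $z'$, no label other than $i$ moves to a later position, and $(o,\theta)$ is unchanged. Lemma 3 gives $z\to_i z'$.

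- Suppose $p=a+1$. Join $(i,(\rho,o',\theta'))$ to every triple $z=(\rho,i,\theta)$ with $\theta\le wN$. The degrees on the two sides are $wN$ and $nN-ewN$. The ordering is unchanged and $i$ is the owner of $z$, so Lemma 3 applies again.

*Step 3: a fractional matching.* Define

$$\psi_p=\frac1e\Big(e+\delta-\frac\delta{\mu_p}\Big),\qquad0\le p\le m.$$

Then $1=\psi_0>\psi_1>\dots>\psi_m=0$, and

$$e\,\psi_p\,\mu_p=(e+\delta)\mu_p-\delta.\tag{7}$$

Each $(i,z')\in E\times X$ distributes mass as follows.

- For every $p\in[m]$ with $z'\in X_p$, it divides mass $\psi_{p-1}-\psi_p$ equally among its neighbors in $G_p$.
- If $z'\in\Delta_p$, it also gives mass $\psi_{p-1}$ to $z'$ itself.

The total telescopes to one, both when $z'\in\Delta_p$ and when $z'\in X_m$. All the mass goes to triples $z\in X\setminus X_m$ with $z\to_i z'$.

Consider $z\in\Delta_p$. It receives $e\psi_{p-1}$ from the pairs $(i,z)$. The graph $G_p$ carries total mass $e|X_p|(\psi_{p-1}-\psi_p)$, which is shared equally by the elements of $\Delta_p$ because $G_p$ is biregular. Hence $z$ receives

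$$e\psi_{p-1}+\frac{e(\psi_{p-1}-\psi_p)\mu_p}{\mu_{p-1}-\mu_p}
=\frac{e\psi_{p-1}\mu_{p-1}-e\psi_p\mu_p}{\mu_{p-1}-\mu_p}=e+\delta,$$

where the last equality follows from (7).

*Step 4: rounding.* Sum these masses over the fibers of $X\to\Omega$ and divide by the common fiber size. Now every $(i,z')\in E\times\Omega$ distributes mass one among the layers $z\in T$ with $z\to_i z'$, and every layer of $T$ receives mass $e+\delta$. Consequently, every $B\subseteq E\times\Omega$ is related to at least $|B|/(e+\delta)$ layers of $T$.

By Hall's theorem, applied with $e+\delta$ copies of each layer of $T$, there is a map $\varphi:E\times\Omega\to T$ with $\varphi(i,z')\to_i z'$ and with fibers of size at most $e+\delta$. Since $e\alpha=(e+\delta)|T|$, all fibers have size exactly $e+\delta$. ∎

### D. Number of layers

Let

$$b=\min\{n,\lfloor2n/\sigma\rfloor\},\qquad Y=b+r<2n.$$

The following lemma is proved in Appendix B.

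**Lemma 5.** We have

$$|\mathcal U|\le\binom{2n}{b}\Big(5\Big(\frac{6n}b\Big)^4\Big)^b,$$

and $N$ divides $\Lambda(r)\cdot\mathrm{lcm}(2n-Y+1,\dots,2n)$.

By Lemma 4 and Theorem 3, the required codes exist for $q>3^n$ with $\alpha=nN|\mathcal U|$. It remains to estimate this number.

*Proof of Theorem 1, part 1.* Take $\sigma=1$, so that $b=n$. Lemma 5 gives

$$|\mathcal U|\le(4\cdot5\cdot6^4)^n=25920^n,\qquad N\le\Lambda(r)\Lambda(2n)<27^n.$$

Since $n<1.45^n$ and $1.45\cdot27\cdot25920<2^{20}$, we obtain $\alpha<2^{20n}$.

For an arbitrary finite field, construct the code over its extension of degree $2n$, which has at least $4^n$ elements. Expand each symbol in a basis. The MDS and optimal-access properties are preserved, and the sub-packetization is multiplied by $2n\le2^n$. ∎

*Proof of Theorem 2, part 1.* Put $K=6n/Y\ge3$. The function $x\mapsto(6n/x)^x$ is increasing on $(0,2n]$. Hence $n\le K^Y$ and $\binom{2n}b\le(6n/b)^b\le K^Y$. Lemmas 1 and 5 now give

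$$|\mathcal U|\le5^YK^{5Y},\qquad N\le\Lambda(r)\binom{2n}Y\Lambda(Y)\le9^YK^Y.$$

Thus $\alpha\le45^YK^{7Y}\le K^{11Y}$. The claim follows from $y\le Y\le2y$. ∎

**Remark 2.** The constants have not been optimized, and the construction is not competitive for short codes. The bound $2^{20n}$ is smaller than $\Lambda(r)^n$ as soon as $r\ge17$.

## V. Repair with erroneous helpers

The codes of [4] also have optimal error resilience: if $f$ helpers may send wrong data, then $2f$ additional helpers suffice, with the same download per helper. Our codes share this property, because the read sets do not depend on the helpers.

**Corollary 1.** Consider the codes of Theorem 1. Let $e$ nodes fail, and let $d\ge k$ and $f\ge0$ satisfy $d+2f\le n-e$. The failed nodes can be recovered by reading $e\alpha/(d-k+e)$ symbols from each of any $d+2f$ surviving nodes, even if $f$ of them return arbitrary data.

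*Proof.* Every helper sends its symbols in $T(E,d-k)$, or its entire content if $d=k$. Suppose that two codewords are each consistent with all but $f$ of the responses. Then they agree on the symbols read from at least $d$ helpers. By Theorem 3, they agree on $E$. ∎

## VI. Conclusion

We determined the sub-packetization of linear MDS codes with universal optimal repair up to the constant in the exponent. It is $2^{\Theta(n)}$ for every $r\ge2$ and over every finite field. This order does not change if one also requires optimal access and error resilience. The construction combines the determinant method of [3] with read sets defined by orderings of the nodes.

Several questions remain. The constants $1/7$ and $20$ in Theorem 1 are far apart, and the two bounds of Theorem 2 differ by a factor $O(\log(6n/y))$ in the exponent. Our coefficients are found by an algorithm, and closed-form coefficients would be preferable. Finally, we have not addressed cooperative repair, where the traffic between replacement nodes is also counted.

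## Appendix

### A. Proof of Lemma 1

The beta integral gives

$$\frac1{j\binom mj}=\int_0^1x^{m-j}(1-x)^{j-1}\,dx=\sum_{i=0}^{j-1}\frac{(-1)^i\binom{j-1}i}{m-j+1+i}.$$

Multiplying by $L$ yields an integer, so $j\binom mj$ divides $L$. In particular, it divides $\Lambda(m)$. Summing over $j$, we get

$$m\Lambda(m)\ge\sum_{j=1}^m j\binom mj=m2^{m-1}.$$

Finally, for $0\le i<j$,

$$\frac1{m-i}\binom mj=\frac{\binom mi\binom{m-i-1}{j-i-1}}{(i+1)\binom j{i+1}}.$$

The denominator on the right divides $\Lambda(j)$ by the first part. Hence $m-i$ divides $\binom mj\Lambda(j)$. ∎

### B. Proof of Lemma 5

By (5), each cut $a=a(e,\delta)$ satisfies $\delta/(e+\delta)\le\exp(-ae/(2n))$, that is,

$$\frac{ae}{2n}\le\ln\Big(1+\frac e\delta\Big).\tag{8}$$

The right side is at most $e/\delta$, so $a\le2n/\sigma$. Thus all cuts are at most $b$, and $g(p)=1$ for $p>b$.

*Number of profiles.* Fix $p\le b$, and let $x=2n/p\ge2$. If $a(e,\delta)\ge p$, then (8) gives

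$$\delta\le\frac{e}{\exp(e/x)-1}.$$

This bound is decreasing in $e$. Therefore, the number of such pairs is at most

$$\sum_{e\ge1}\frac e{\exp(e/x)-1}\le\int_0^\infty\frac{\xi\,d\xi}{\exp(\xi/x)-1}=\frac{\pi^2x^2}6<1.65\,x^2.$$

It follows that $g(p)\le1+1.65x^2$. Since $x\ge2$,

$$g(p)\big(g(p)+1\big)\le1.9x^2\cdot2.15x^2<5\Big(\frac{2n}p\Big)^4.\tag{9}$$

A profile is determined by the set of labels in the first $b$ positions, together with a rearrangement of the sequence $(g(1),\dots,g(b))$ that lists their ranks. To count the rearrangements, draw $b$ independent positive integers, each equal to $j$ with probability $1/(j(j+1))$. Each rearrangement occurs with probability $\prod_{p\le b}1/(g(p)(g(p)+1))$, so their number is at most the reciprocal of this product. Using (9) and $b!\ge(b/3)^b$, we obtain

$$|\mathcal U|\le\binom{2n}b\,5^b\Big(\frac{(2n)^b}{b!}\Big)^4\le\binom{2n}b\Big(5\Big(\frac{6n}b\Big)^4\Big)^b.$$

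*Common denominator.* Solving (6) gives

$$w=\frac ne-\frac{n\delta\binom{2n}e}{(e+\delta)\,e\binom{2n-a}e}.$$

Hence the denominator of $w$ divides $(e+\delta)\cdot e\binom{2n-a}e$. The first factor divides $\Lambda(r)$. By Lemma 1, the second divides $\mathrm{lcm}(2n-a-e+1,\dots,2n-a)$. Since $a+e\le Y$, it divides $\mathrm{lcm}(2n-Y+1,\dots,2n)$. ∎
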